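\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lin}{\textnormal{3-LIN}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Inapproximability of Promise Equations over Finite Groups\\
without Fourier Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butti, Larrauri, and \v{Z}ivn\'y proved that it is NP-hard to beat the random
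assignment for promise $\lin$ over finite groups, even on almost-satisfiable
instances. Their theorem contains those of H{\aa}stad and of Engebretsen,
Holmerin, and Russell, and its proof rests on the representation theory of
non-Abelian groups. We derive the full theorem from the hardness of Label Cover
by a short argument that uses no representations, no Fourier expansions, and no
folding. The tools are Jensen's inequality, a telescoping sum, and the variance
bound for functions with bounded differences.
\end{abstract}

\section{Introduction}

By the PCP theorem~\cite{AS98,ALMSS98}, there are constraint satisfaction
problems whose optimum is NP-hard to approximate within some constant factor.
For $\lin$, the problem of satisfying as many three-variable equations over a
finite group $G$ as possible, the exact factor is known.
H{\aa}stad~\cite{Has01} showed for Abelian $G$ that it is NP-hard to satisfy a
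$(1/|G|+\delta)$-fraction of the equations of a $(1-\epsilon)$-satisfiable
system. Engebretsen, Holmerin, and Russell~\cite{EHR04} removed the assumption
that $G$ is Abelian.

Butti, Larrauri, and \v{Z}ivn\'y~\cite{BLZ25} considered a promise version with
two groups. The system is almost satisfiable in the first group, a solution is
sought in the second, and a homomorphism translates the constants. For example,
the system may be almost satisfiable in a small group while the algorithm is
allowed to use values from a much larger one. They proved that this freedom
does not help.

\begin{theorem*}[\cite{BLZ25}, informal statement]
Let $G_1,G_2$ be finite groups and let $\varphi$ be a homomorphism from a
subgroup $H_1\leq G_1$ onto a subgroup $H_2\leq G_2$. For all
$\epsilon,\delta>0$, it is NP-hard to satisfy in $G_2$ a
$(1/|H_2|+\delta)$-fraction of a system of three-variable equations with
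constants in $H_1$, even if a $(1-\epsilon)$-fraction can be satisfied in $G_1$.
\end{theorem*}

We give a new proof of this result, which is stated precisely as
Theorem~\ref{th:main}. The proof in~\cite{BLZ25} selects an irreducible
representation of $G_2$ and expands matrix-valued functions in Fourier series
over powers of $G_1$. It then treats the trivial term, the high-degree terms,
and the low-degree terms separately, the first by Frobenius reciprocity.

We replace all of this by one lemma. Each equation of the reduction reads one
entry from each of three tables. The lemma says that, for arbitrary tables, the
distribution of the \emph{product} of the last two entries is a Lipschitz
function of the position of the first. A Label Cover labeling can be read off
from the Lipschitz constants. If no good labeling exists, then the product is
nearly independent of the right-hand side of the equation, and the theorem
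follows. The only outside result we need is the hardness of Label Cover, which
is also the starting point of~\cite{BLZ25}.

\paragraph{Related work}
The reduction is a variant of H{\aa}stad's three-query long code
test~\cite{Has01}, on which~\cite{EHR04,BLZ25} are also built. Bhangale and
Stankovi\'c~\cite{BS23} showed, in the non-promise setting, that equations of the
form $xyz=h$ suffice. Satisfiable instances were studied by Bhangale and
Khot~\cite{BK21} and by Bhangale and Zhang~\cite{BZ26}; our argument needs noise
and does not apply to them. All of these works use Fourier analysis over the
group. Another line of work analyses long code tests through influences and the
Efron--Stein decomposition~\cite{Mos10,Wen13,Cha16}.

Several of our ingredients are borrowed. Shifting a query by a random constant
instead of folding a table is done by O'Donnell, Wu, and Zhou~\cite{OWZ15}.
Averaging over the neighbours of a vertex before decoding is familiar
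from~\cite{KKMO07}. Choosing a random number of random coordinates, so that a
potential telescopes, is the idea behind the pinning lemma of
Montanari~\cite{Mon08} and of Raghavendra and Tan~\cite{RT12}. Our
Lemma~\ref{le:lipschitz} is a relative of the standard fact that a bounded
function has bounded total influence after noise is applied~\cite{OD14}. What is
new, to our knowledge, is to state this bound pointwise for the product of two
tables and to use it as the whole soundness analysis.

\paragraph{Paper structure}
Section~\ref{sec:background} recalls Label Cover and two standard inequalities.
Section~\ref{sec:results} states the theorem, describes the reduction, and
outlines its analysis. Section~\ref{sec:proof} proves completeness and soundness.

\section{Background}\label{sec:background}

All groups are finite. Tuples in a direct power $H^N$ are maps $N\to H$, and
they are multiplied and inverted coordinatewise.

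\paragraph{Label Cover}
An instance $\Sigma$ with label sets $D,E$ consists of a bipartite graph on
$U\sqcup V$ without isolated vertices and a map $\pi_{uv}:D\to E$ for every edge
$uv$, where $u\in U$ and $v\in V$. A labeling picks $d_u\in D$ for each $u\in U$
and $e_v\in E$ for each $v\in V$. It satisfies the edge $uv$ if
$\pi_{uv}(d_u)=e_v$. We write $\val(\Sigma)$ for the largest fraction of edges
satisfied by a labeling.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{th:lc}
For every $\alpha>0$ there are finite label sets $D,E$ for which it is NP-hard
to distinguish instances with $\val(\Sigma)=1$ from instances with
$\val(\Sigma)<\alpha$.
\end{theorem}

\paragraph{Two inequalities}
Let $\Omega$ and $N$ be finite non-empty sets. The next two lemmas are standard,
and their short proofs are included in Appendix~\ref{ap:proofs}.

\begin{lemma}[Bounded differences]\label{le:variance}
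Suppose that, for each $i\in N$, changing coordinate $i$ of the argument changes
$f:\Omega^N\to\mathbb{R}$ by at most $\lambda_i$. Then
$\Var f\leq\frac14\sum_{i\in N}\lambda_i^2$ under the uniform distribution.
\end{lemma}

For $R\subseteq N$ and maps $F,F'$ from $\Omega^N$ to a Euclidean space, define
the symmetric bilinear form
\[
\langle F,F'\rangle_R=\Ex\big[F(\bb)\cdot F'(\bb')\big],
\]
where $(\bb,\bb')$ is uniform among the pairs of tuples that agree outside $R$.

\begin{lemma}[Monotonicity]\label{le:monotone}
If $R\subseteq R'$, then $\langle F,F\rangle_R\geq\langle F,F\rangle_{R'}$.
\end{lemma}

\section{Overview of Results}\label{sec:results}

Following~\cite{BLZ25}, a \emph{template} $(G_1,G_2,\varphi)$ consists of two
groups and a homomorphism $\varphi$ from a subgroup $H_1\leq G_1$ onto a subgroup
$H_2\leq G_2$ that extends to a homomorphism $G_1\to G_2$. An instance of
$\lin(G_1,G_2,\varphi,c,s)$ is a system of equations $x^iy^jz^k=h$, with
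$i,j,k\in\{-1,1\}$ and $h\in H_1$, carrying non-negative rational weights of
total~$1$. In $G_2$ the constant $h$ is read as $\varphi(h)$. The \emph{value} of
an assignment is the weight of the equations it satisfies. One must accept if
some assignment in $G_1$ has value at least $c$, and reject if every assignment
in $G_2$ has value less than $s$. The extension of $\varphi$ makes these two
cases disjoint when $s\leq c$, and it plays no other role below.

\begin{theorem}[\textbf{Main}]\label{th:main}
Let $(G_1,G_2,\varphi)$ be a template and let $\epsilon,\delta>0$ satisfy
$1-\epsilon\geq 1/|H_2|+\delta$. Then
$\lin(G_1,G_2,\varphi,1-\epsilon,1/|H_2|+\delta)$ is NP-hard.
\end{theorem}

Our hard instances contain only equations $xyz=h$ in three distinct variables.
On such instances a uniformly random assignment in $H_2$ has expected value
$1/|H_2|$, so the threshold is optimal for them. We need Label Cover with
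soundness $\epsilon^2\delta^2/|G_2|$. In~\cite{BLZ25} the corresponding
parameter is $\delta^2/(4\kappa|G_1|^\kappa|G_2|^4)$, with $\kappa$ of order
$\epsilon^{-1}\log(1/\delta)$.

\subsection{Reduction}\label{sec:reduction}

Fix the template, the constants $\epsilon,\delta$, and a Label Cover instance
$\Sigma$ with label sets $D,E$. Put $m=\lceil\epsilon|D|\rceil$. Draw
$d_1,\dots,d_m\in D$ and $t\in\{0,\dots,m-1\}$ uniformly and independently, and
let $R_i=\{d_1,\dots,d_i\}$ for $0\leq i\leq m$. We call the random set $R=R_t$ a
\emph{noise set}.

For $R\subseteq D$, an \emph{$R$-factorisation} of $\by\in H_1^D$ is a pair
$(\bb,\bc)\in H_1^D\times H_1^D$ such that $\bb(d)\bc(d)=\by(d)$ for all
$d\notin R$.

The system $\Phi_\Sigma$ has a variable $v_\ba$ for all $v\in V$ and
$\ba\in H_1^E$, and two variables $u_\bb$, $u'_\bb$ for all $u\in U$ and
$\bb\in H_1^D$. The weight of an equation is the probability that the following
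procedure outputs it.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Independently choose a uniform edge $uv$, a uniform $h\in H_1$, a uniform
$\bx\in H_1^E$, and a noise set $R$.
\item Define $\ba\in H_1^E$ by $\ba(e)=h\,\bx(e)^{-1}$.
\item Choose a uniform $R$-factorisation $(\bb,\bc)$ of $\bx\circ\pi_{uv}$.
\item Output the equation $v_\ba\,u_\bb\,u'_\bc=h$.
\end{enumerate}
\end{minipage}}
\end{center}

The weights are rational. For fixed $D,E$, the system can be computed from
$\Sigma$ in polynomial time.

\begin{theorem}[Completeness]\label{th:completeness}
If $\val(\Sigma)=1$, then $\Phi_\Sigma$ has an assignment in $H_1$ of value at
least $1-\epsilon$.
\end{theorem}

\begin{theorem}[Soundness]\label{th:soundness}
Every assignment of $\Phi_\Sigma$ in $G_2$ has value at most
\[
\frac{1}{|H_2|}+\frac{\sqrt{|G_2|\val(\Sigma)}}{\epsilon}.
\]
\end{theorem}

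Theorem~\ref{th:main} follows by taking $D,E$ from Theorem~\ref{th:lc} with
$\alpha=\epsilon^2\delta^2/|G_2|$. Indeed, if $\val(\Sigma)<\alpha$, then the
last bound is less than $1/|H_2|+\delta$.

\subsection{Proof Outline}

Completeness is the usual calculation with projections. For soundness, fix an
assignment and consider the product of the values of $u_\bb$ and $u'_\bc$. Its
distribution is a Lipschitz function of the tuple being factorised, for a Hamming
distance weighted by some probability distribution $p_u$ on $D$. The Lipschitz
property survives composing with $\pi_{uv}$ and averaging over the neighbours $u$
of $v$, which turns the weights into a distribution $p_v$ on $E$.

Drawing labels from these distributions satisfies a
$\Ex_v\sum_e p_v(e)^2$-fraction of the edges in expectation. By
Lemma~\ref{le:variance}, the same quantity controls how much the distribution of
the product varies with $\bx$. So if $\val(\Sigma)$ is small, the product carries
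almost no information about $\bx$. Since $\ba$ alone carries no information about
$h$, the three values can do little better than guess $\varphi(h)$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We write $A_v(\ba)$, $B_u(\bb)$, and $C_u(\bc)$ for the group elements that an
assignment gives to $v_\ba$, $u_\bb$, and $u'_\bc$.

\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{th:completeness}]
Given labels $d_u,e_v$ that satisfy every edge, set $A_v(\ba)=\ba(e_v)$,
$B_u(\bb)=\bb(d_u)$, and $C_u(\bc)=\bc(d_u)$. Whenever $d_u\notin R$,
\[
A_v(\ba)B_u(\bb)C_u(\bc)=h\,\bx(e_v)^{-1}\,\bx(\pi_{uv}(d_u))=h.
\]
By the union bound, $\Pr[d_u\in R]\leq(m-1)/|D|<\epsilon$.
\end{proof}

\subsection{Soundness}

We state the key lemma, deduce soundness from it, and then prove the lemma.

\begin{lemma}\label{le:lipschitz}
Let $B,C:H_1^D\to G_2$ be arbitrary maps. For $g\in G_2$ and $\by\in H_1^D$, let
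\[
P_g(\by)=\Pr\big[B(\bb)C(\bc)=g\big],
\]
where $R$ is a noise set and $(\bb,\bc)$ is a uniform $R$-factorisation of $\by$.
Then there is a probability distribution $p$ on $D$ such that, for all
$g\in G_2$ and $\by,\bz\in H_1^D$,
\[
|P_g(\by)-P_g(\bz)|\leq\frac{2}{\epsilon}\sum_{d:\,\by(d)\neq\bz(d)}p(d).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:soundness}]
Fix an assignment in $G_2$. For $u\in U$, let $P_{u,g}$ and $p_u$ be the
functions and the distribution that Lemma~\ref{le:lipschitz} gives for $B_u,C_u$.
Below, $v$ is distributed as the endpoint of a uniform edge, and $\Ex_{u|v}$ is
the average over the neighbours of $v$. Define
\[
K_{v,g}(\bx)=\Ex_{u|v}\,P_{u,g}(\bx\circ\pi_{uv}),\qquad
\mu_v(g)=\Ex_\bx\,K_{v,g}(\bx),\qquad
p_v(e)=\Ex_{u|v}\,p_u\big(\pi_{uv}^{-1}(e)\big).
\]
Then $\mu_v$ and $p_v$ are probability distributions on $G_2$ and $E$.

Label every $u\in U$ according to $p_u$ and every $v\in V$ according to $p_v$,
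independently. The expected fraction of satisfied edges is
\begin{equation}\label{eq:labeling}
\Ex_v\,\Ex_{u|v}\sum_{e\in E}p_v(e)\,p_u\big(\pi_{uv}^{-1}(e)\big)
=\Ex_v\sum_{e\in E}p_v(e)^2\leq\val(\Sigma).
\end{equation}
Changing $\bx(e)$ changes $\bx\circ\pi_{uv}$ only on $\pi_{uv}^{-1}(e)$. By
Lemma~\ref{le:lipschitz}, it therefore changes $K_{v,g}(\bx)$ by at most
$2p_v(e)/\epsilon$. Now Lemma~\ref{le:variance} and~\eqref{eq:labeling} give
\begin{equation}\label{eq:variance}
\Ex_v\Var K_{v,g}\leq\frac{1}{\epsilon^2}\,\Ex_v\sum_{e\in E}p_v(e)^2
\leq\frac{\val(\Sigma)}{\epsilon^2}\qquad\text{for every }g\in G_2.
\end{equation}

The sampled equation is satisfied exactly when $B_u(\bb)C_u(\bc)$ equals
$g^*=A_v(\ba)^{-1}\varphi(h)$. Given $v,h,\bx$, the element $g^*$ is fixed, and
this event has probability $K_{v,g^*}(\bx)$. Hence the value of the assignment is
\begin{equation}\label{eq:split}
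\Ex_{v,h,\bx}\,K_{v,g^*}(\bx)\leq
\Ex_{v,h,\bx}\,\mu_v(g^*)+
\Ex_{v,\bx}\max_{g\in G_2}\big(K_{v,g}(\bx)-\mu_v(g)\big).
\end{equation}
For all fixed $v$ and $h$ the tuple $\ba$ is uniform, so $h$ is independent of
$(v,\ba)$. Thus, given $(v,\ba)$, the element $g^*$ is uniform on the coset
$A_v(\ba)^{-1}H_2$. As $\mu_v$ has total mass $1$, the first term on the right
of~\eqref{eq:split} is at most $1/|H_2|$. By Cauchy--Schwarz
and~\eqref{eq:variance}, the second term is at most
\[
\Big(\Ex_{v,\bx}\sum_{g\in G_2}\big(K_{v,g}(\bx)-\mu_v(g)\big)^2\Big)^{1/2}
\leq\frac{\sqrt{|G_2|\val(\Sigma)}}{\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:lipschitz}]
Identify the elements of $G_2$ with the standard basis vectors of
$\mathbb{R}^{G_2}$. For maps $F,F':H_1^D\to G_2$ we then have
$\langle F,F'\rangle_R=\Pr[F(\bb)=F'(\bb')]$. Define the potential
\[
\Psi(R)=\langle B,B\rangle_R+\langle C,C\rangle_R\in[0,2].
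\]
Fix $g\in G_2$, and let $P_g^R(\by)$ be the probability $P_g(\by)$ conditioned on
the noise set being $R$. More precisely, for any $R\subseteq D$, it is the
fraction of $R$-factorisations $(\bb,\bc)$ of $\by$ with $B(\bb)C(\bc)=g$.

Put $C_\by(\bb)=g\,C(\bb^{-1}\by)^{-1}$. The map $\bb\mapsto\bb^{-1}\by$ acts
bijectively on each coordinate. Moreover, $\bb$ and $\bb'$ agree outside $R$ if
and only if $(\bb,(\bb')^{-1}\by)$ is an $R$-factorisation of $\by$. These two
observations give, respectively,
\[
\langle C_\by,C_\by\rangle_R=\langle C,C\rangle_R
\qquad\text{and}\qquad
\langle B,C_\by\rangle_R=P_g^R(\by).
\]
Consequently, with sums and differences taken in $\mathbb{R}^{G_2}$,
\[
\langle B\pm C_\by,\,B\pm C_\by\rangle_R=\Psi(R)\pm2P_g^R(\by).
\]
By Lemma~\ref{le:monotone}, neither of these two quantities increases when an
element $d$ is added to $R$. In other words,
\[
2\,\big|P_g^R(\by)-P_g^{R\cup\{d\}}(\by)\big|\leq\Psi(R)-\Psi(R\cup\{d\}).
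\]
If $\by$ and $\bz$ differ only at $d$, then they have the same
$(R\cup\{d\})$-factorisations, so $P_g^{R\cup\{d\}}(\by)=P_g^{R\cup\{d\}}(\bz)$.
Applying the last inequality to $\by$ and to $\bz$, and averaging over the noise
set, we get
\begin{equation}\label{eq:one-step}
|P_g(\by)-P_g(\bz)|\leq w(d):=\Ex_R\big[\Psi(R)-\Psi(R\cup\{d\})\big].
\end{equation}
The weights $w(d)$ are non-negative and do not depend on $g$, $\by$, or $\bz$.
Adding a uniform element of $D$ to $R_i$ yields a set distributed as $R_{i+1}$,
so their sum telescopes:
\[
\sum_{d\in D}w(d)=\frac{|D|}{m}\sum_{i=0}^{m-1}\Ex\big[\Psi(R_i)-\Psi(R_{i+1})\big]
=\frac{|D|}{m}\,\Ex\big[\Psi(R_0)-\Psi(R_m)\big]\leq\frac{2}{\epsilon}.
\]
Hence there is a probability distribution $p$ on $D$ with
$w(d)\leq2p(d)/\epsilon$ for all $d$. For general $\by$ and $\bz$, change one
coordinate at a time and apply~\eqref{eq:one-step}.
\end{proof}

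\begin{remark}
The factor $|G_2|$ in Theorem~\ref{th:soundness} can be replaced by $2\ln|G_2|$.
Put $\sigma_v^2=\epsilon^{-2}\sum_e p_v(e)^2$. Under the hypothesis of
Lemma~\ref{le:variance}, one has
$\Ex\exp(\theta(f-\Ex f))\leq\exp(\theta^2\sum_i\lambda_i^2/8)$ for all
$\theta>0$~\cite{McD89}. Apply this to each $K_{v,g}$, sum over $g$, and use
Jensen's inequality to get
\[
\Ex_\bx\max_{g\in G_2}\big(K_{v,g}(\bx)-\mu_v(g)\big)\leq
\inf_{\theta>0}\Big(\frac{\ln|G_2|}{\theta}+\frac{\theta\sigma_v^2}{2}\Big)
=\sigma_v\sqrt{2\ln|G_2|}.
\]
Finally, $\Ex_v\sigma_v\leq\sqrt{\val(\Sigma)}/\epsilon$ by~\eqref{eq:labeling}.
\end{remark}

\appendix

\section{Proofs from Section~\ref{sec:background}}\label{ap:proofs}

\begin{proof}[Proof of Lemma~\ref{le:variance}]
Take $N=\{1,\dots,n\}$ and let $f_i=\Ex[f(\bx)\mid\bx(1),\dots,\bx(i)]$. Given
the first $i-1$ coordinates, $f_i-f_{i-1}$ has mean zero and lies in an interval
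of length $\lambda_i$. So these differences are uncorrelated, and the $i$th has
variance at most $\lambda_i^2/4$. Their sum is $f-\Ex f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:monotone}]
For uniform $\bb$, let $Y_R$ be the expectation of $F(\bb)$ given the coordinates
outside $R$. Given those coordinates, $\bb$ and $\bb'$ are independent and
identically distributed, so $\langle F,F\rangle_R=\Ex\|Y_R\|^2$. If
$R\subseteq R'$, then $Y_{R'}$ is a conditional expectation of $Y_R$, and
Jensen's inequality gives $\Ex\|Y_{R'}\|^2\leq\Ex\|Y_R\|^2$.
\end{proof}

\begin{thebibliography}{KKMO07}
\small

\bibitem[ALM$^+$98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3), 1998.

\bibitem[AS98]{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: A new characterization of NP.
\emph{J. ACM}, 45(1), 1998.

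\bibitem[BK21]{BK21}
A.~Bhangale and S.~Khot.
Optimal inapproximability of satisfiable $k$-LIN over non-Abelian groups.
In \emph{Proc. STOC}, 2021. arXiv:2009.02815.

\bibitem[BL\v{Z}25]{BLZ25}
S.~Butti, A.~Larrauri, and S.~\v{Z}ivn\'y.
Optimal inapproximability of promise equations over finite groups.
In \emph{Proc. ICALP}, 2025. arXiv:2411.01630.

\bibitem[BS23]{BS23}
A.~Bhangale and A.~Stankovi\'c.
Max-3-Lin over non-Abelian groups with universal factor graphs.
\emph{Algorithmica}, 2023. arXiv:2111.09256.

\bibitem[BZ26]{BZ26}
A.~Bhangale and Y.~Zhang.
Optimal inapproximability of generalized linear equations over a finite group.
arXiv:2605.10010, 2026.

\bibitem[Cha16]{Cha16}
S.~O. Chan.
Approximation resistance from pairwise-independent subgroups.
\emph{J. ACM}, 63(3), 2016.

\bibitem[EHR04]{EHR04}
L.~Engebretsen, J.~Holmerin, and A.~Russell.
Inapproximability results for equations over finite groups.
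\emph{Theoret. Comput. Sci.}, 312(1), 2004.

\bibitem[H{\aa}s01]{Has01}
J.~H{\aa}stad.
Some optimal inapproximability results.
\emph{J. ACM}, 48(4), 2001.

\bibitem[KKMO07]{KKMO07}
S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell.
Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?
\emph{SIAM J. Comput.}, 37(1), 2007.

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.

\bibitem[Mon08]{Mon08}
A.~Montanari.
Estimating random variables from random sparse observations.
\emph{Eur. Trans. Telecommun.}, 19(4), 2008.

\bibitem[Mos10]{Mos10}
E.~Mossel.
Gaussian bounds for noise correlation of functions.
\emph{Geom. Funct. Anal.}, 19(6), 2010.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[OWZ15]{OWZ15}
R.~O'Donnell, Y.~Wu, and Y.~Zhou.
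Hardness of Max-2Lin and Max-3Lin over integers, reals, and large cyclic groups.
\emph{ACM Trans. Comput. Theory}, 7(2), 2015.

\bibitem[Raz98]{Raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM J. Comput.}, 27(3), 1998.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{Proc. SODA}, 2012.

\bibitem[Wen13]{Wen13}
C.~Wenner.
Circumventing $d$-to-1 for approximation resistance of satisfiable predicates
strictly containing parity of width at least four.
\emph{Theory Comput.}, 9, 2013.

\end{thebibliography}

\end{document}
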